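\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lb}{\bar{\mathcal L}}
\newcommand{\m}{\mathrm m}
\newcommand{\cc}{\mathsf c}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\dd}{\mathrm d}
\newcommand{\err}{\mathcal E}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the Brownian bridge limits for exponential last passage percolation under a one-point upper large deviation event}
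\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik, Cordaro and Tripathi found the law of large numbers and the Brownian bridge fluctuations of exponential last passage percolation conditioned on one atypically large passage time. We give a short probabilistic proof of their theorems, without multi-point distribution formulas or contour integrals. A change of variables turns the passage times along two sides of the conditioned box into uniformly random increasing sequences below a barrier. These two sequences converge to the two bridges and determine the field inside the box. The proof also extends the off-diagonal theorem from two points to any number of points, and shows that the two sides of the diagonal become independent.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\N=\{1,2,\dots\}$. An up/right path in $\N^2$ is a finite sequence of sites whose steps are $(1,0)$ or $(0,1)$. We write $\p\le\q$ for the coordinatewise order.

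\begin{definition}[Exponential LPP]
Attach independent exponential weights $\omega_\p$ of mean $1$ to the sites of $\N^2$. For $\p\le\q$, the last passage time $\LL_\p(\q)$ is the largest total weight of an up/right path from $\p$ to $\q$, both endpoints included. We abbreviate $\LL=\LL_{(1,1)}$, and put $\LL(x,y)=\LL(\lceil x\rceil,\lceil y\rceil)$ for real $x,y>0$.
\end{definition}

Set $\Lb(x,y)=(\sqrt x+\sqrt y)^2$. The following is known about the unconditioned model.
\begin{itemize}
\item Rost \cite{Ros} proved that $\LL(xN,yN)/N\to\Lb(x,y)$.
\item Johansson \cite[Proposition 1.4]{Joh} showed that $\LL(u,v)$ is distributed as the largest eigenvalue of a Laguerre unitary ensemble. The bounds of Ledoux and Rider \cite[Theorem 2]{LR} for this eigenvalue give absolute constants $C,c>0$ such that, for all $u,v\in\N$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:tails}
\begin{split}
\PP\big(\LL(u,v)\ge(1+\epsilon)\Lb(u,v)\big)&\le Ce^{-c(uv\epsilon^3)^{1/2}},\\
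\PP\big(\LL(u,v)\le(1-\epsilon)\Lb(u,v)\big)&\le Ce^{-cuv\epsilon^3}.
\end{split}
\end{equation}
\end{itemize}

Fix $a,b>0$ and $\ell>\Lb(a,b)$ for the rest of the paper. We study the field $\LL$ under
\[
\PP_N=\PP\big(\,\cdot\mid \LL(aN,bN)=\ell N\big).
\]
Baik, Cordaro and Tripathi \cite{BCT} obtained its law of large numbers and its fluctuations in a region around the diagonal. Their work followed that of Liu and Wang \cite{LW} on the KPZ fixed point. Since then, Baik and Tripathi \cite{BT} have found one-point limits in further regions, Dadlani and Sun \cite{DS} have treated the line-to-point model, and Liu, Liu and Ying \cite{LLY} have studied the conditioned KPZ fixed point at the edge of the affected region. All of these proofs analyze the multi-point formulas of Liu \cite{Liu} by steepest descent. Our aim is to prove the three theorems of \cite{BCT} by a direct argument, in which the only fact quoted about the model is \eqref{eq:tails}.

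\subsection{Conditional law of large numbers}

Define
\[
D=(\ell-a-b)^2-4ab>0,\qquad \m=\frac{\ell-a-b+\sqrt D}{\ell-a-b-\sqrt D}>1,\qquad
\Lambda=\Big\{(x,y)\in(0,1)^2:\frac1\m<\frac yx<\m\Big\},
\]
and
\[
h_\pm(x,y)=\tfrac12\big[(\ell+a-b)x+(\ell-a+b)y\mp(x-y)\sqrt D\,\big],\qquad h=\min\{h_+,h_-\}.
\]

\begin{thm}[{Law of large numbers, \cite[Theorem 1.2]{BCT}}]\label{thm:LLN}
For $(x,y)\in\Lambda$ and $\epsilon>0$,
\[
\lim_{N\to\infty}\PP_N\big(|\LL(xaN,ybN)-h(x,y)N|>\epsilon N\big)=0.
\]
\end{thm}

\subsection{Conditional fluctuations}

Let $\B_+$ and $\B_-$ be independent standard Brownian bridges, extended by zero to $[1,\infty)$. Set
\[
\sigma=\frac{\sqrt{(a+b)\ell-(a-b)^2}\,D^{1/4}}{2\sqrt{ab}},\qquad
\cc_\pm=\Big(1\pm\frac{(a-b)\sqrt D}{(a+b)\ell-(a-b)^2}\Big)^{1/2},
\]
\[
t_+(x,y)=\frac{\m y-x}{\m-1},\qquad t_-(x,y)=\frac{\m x-y}{\m-1}.
\]

\begin{thm}[{Diagonal fluctuations, \cite[Theorem 1.4]{BCT}}]\label{thm:diag}
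Let $\B_1=(\cc_+\B_++\cc_-\B_-)/\sqrt2$ and $\B_2=(\cc_+\B_+-\cc_-\B_-)/\sqrt2$. Under $\PP_N$,
\[
\frac{\LL\big(taN+s\frac{a(\ell-a+b)\sigma}{\ell\sqrt D}N^{1/2},\ tbN-s\frac{b(\ell+a-b)\sigma}{\ell\sqrt D}N^{1/2}\big)-t\ell N}{\sigma N^{1/2}}
\longrightarrow \B_1(t)-|\B_2(t)-s|
\]
in finite-dimensional distributions over $(s,t)\in\R\times(0,1)$.
\end{thm}

\begin{thm}[Off-diagonal fluctuations]\label{thm:off}
Under $\PP_N$,
\[
\frac{\LL(xaN,ybN)-h(x,y)N}{\sqrt2\,\sigma N^{1/2}}\longrightarrow
\begin{cases}\cc_+\B_+(t_+(x,y))&\text{if }y<x,\\ \cc_-\B_-(t_-(x,y))&\text{if }y>x,\end{cases}
\]
in finite-dimensional distributions over $\{(x,y)\in\Lambda:x\ne y\}$, jointly with Theorem \ref{thm:diag}.
\end{thm}

The bridges here are evaluated at times in $(0,1)$. The limiting marginals are therefore continuous, and all joint tail probabilities converge. The case of two points on the same side of the diagonal is \cite[Theorem 1.5]{BCT}. The general case is the part of \cite[Conjecture 1.6(b)]{BCT} that concerns the unit square. We do not consider points outside $\Lambda$.

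All three theorems follow from one statement.

\begin{thm}[Uniform approximation]\label{thm:main}
Along any sequence $N\to\infty$, fields with laws $\PP_N$ can be coupled with $\B_+$ and $\B_-$ so that almost surely, uniformly on compact subsets of $\Lambda$,
\begin{equation}\label{eq:main}
\LL(xaN,ybN)=\min_\pm\Big\{h_\pm(x,y)N+\sqrt2\,\sigma\cc_\pm\B_\pm\big(t_\pm(x,y)\big)N^{1/2}\Big\}+o(N^{1/2}).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:LLN}--\ref{thm:off}, given Theorem \ref{thm:main}]
Dividing \eqref{eq:main} by $N$ gives Theorem \ref{thm:LLN}. For large $N$, the minimum is attained by the sign $+$ if $y<x$ and by the sign $-$ if $y>x$. This gives Theorem \ref{thm:off}. At the point $(xaN,ybN)$ of Theorem \ref{thm:diag}, we have $h_\pm(x,y)N=t\ell N\mp s\sigma N^{1/2}$ and $t_\pm(x,y)\to t$. The limit there is thus
\[
\min_\pm\{\sqrt2\,\cc_\pm\B_\pm(t)\mp s\}=\min_\pm\{\B_1(t)\pm(\B_2(t)-s)\}=\B_1(t)-|\B_2(t)-s|.\qedhere
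\]
\end{proof}

\subsection{Comparison with earlier methods}

Several of our ingredients are known from other settings. The dual weights of Section \ref{sec:cond} are those of the reversed process in the Burke property of stationary LPP, as in Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. We apply the same transformation to the model without boundary weights. A related change of measure was used for tail estimates by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Log-concavity of passage times and largest eigenvalues was proved by Baslingker, Krishnapur and Madiman \cite{BKM}; we rederive the case we need. Tangent lines and correlation inequalities are central to the treatment of upper tails of line ensembles by Ganguly and Hegde \cite{GH}, and Ganguly, Hegde and Zhang \cite{GHZ} went on to prove a Brownian bridge limit for conditioned geodesics in the directed landscape. Finer results on walks near a curved barrier can be found in \cite{FS,OV}. No result of these papers is used below.

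The proof also explains the correlation between $\B_1$ and $\B_2$, for which \cite[Section 1.4]{BCT} had only a computation. The independent bridges $\B_+$ and $\B_-$ come from the right and top sides of the conditioned box. If $a\ne b$, the fluctuations on these sides have different variances, so their sum and difference are correlated.

\subsection{Method of proof and outline of the paper}

We run the LPP recursion backward from the conditioned corner. The field is then described by a set of dual weights and by two increasing sequences, one on the right side of the box and one on the top. Given the dual weights, these sequences are independent, and each is uniformly distributed below a barrier.

The conditioning pushes the dual weights down and the original weights up. Hence we may use the first bound in \eqref{eq:tails} for dual passage times and the second for original passage times. The first shows that each barrier lies above a strictly convex curve. The second shows that the corresponding sequence lies below the same curve. These two facts force the sequence to follow the tangent from the origin to the curve, with Brownian bridge fluctuations. The same two bounds carry the bridges from the boundary into $\Lambda$.

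Section \ref{sec:lemmas} recalls two classical results and proves the limit theorem for a sequence below a barrier. Section \ref{sec:cond} describes the conditional distribution. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminary lemmas}\label{sec:lemmas}

The words increasing and decreasing are meant in the weak sense, for the coordinatewise or pointwise order. Besides the theorems of Donsker and Skorokhod, we use the following.
\begin{itemize}
\item \emph{The FKG inequality} (see \cite{KR}). Let $\rho$ be a probability density on $[0,\infty)^d$ with $\rho(s\vee s')\rho(s\wedge s')\ge\rho(s)\rho(s')$. If $F$ is bounded and increasing and $\phi$ is bounded and decreasing, then $\int F\phi\rho\le\int F\rho\int\phi\rho$. Thus reweighting $\rho$ by a nonnegative decreasing function can only lower the mean of $F$. This applies to product densities, and to uniform densities on sets closed under $\vee$ and $\wedge$.
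\item \emph{Pr\'ekopa's theorem} \cite{Pre}. If $f(x,y)$ is log-concave on $\R^d\times\R^{d'}$, then $\int f(x,y)\,\dd y$ is log-concave in $x$.
\end{itemize}

For a barrier $\beta\in\R^n$, let
\[
\Pi(\beta)=\{s\in\R^n:0\le s_1\le\dots\le s_n,\ \ s_k\le\beta_k\text{ for all }k\}.
\]
This set is closed under $\vee$ and $\wedge$. The next lemma concerns a barrier that touches the line $k\mapsto k$ near an index $\kappa$ and is far above it elsewhere.

\begin{lem}\label{lem:barrier}
Let the integers $\kappa\le n$ and the barrier $\beta\in(0,\infty)^n$ depend on $N$, with $\kappa\to\infty$ and $n=O(\kappa)$. Suppose that $d_k=(\beta_k-k)/\sqrt\kappa$ satisfies
\begin{equation}\label{eq:touch}
d_\kappa\to0,\qquad \liminf_{N\to\infty}\min_k d_k\ge0,\qquad \min_{|k-\kappa|\ge\delta\kappa}d_k\to\infty\quad\text{for every }\delta>0.
\end{equation}
For a sequence $s$, with $s_0=0$, let $\hat s$ be the piecewise linear function with $\hat s(k/\kappa)=(s_k-k)/\sqrt\kappa$. If $S$ is uniform on $\Pi(\beta)$, then $\hat S|_{[0,1]}$ converges in law in $C[0,1]$ to a standard Brownian bridge $\B$.
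\end{lem}

\begin{proof}
For $\theta\ge0$, let $Z$ be a random walk from $0$ with exponential steps of mean $1+\theta/\sqrt\kappa$. By the theorems of Donsker and Skorokhod, we may assume that $\hat Z(t)\to W(t)+\theta t$ locally uniformly almost surely, where $W$ is a standard Brownian motion. Put $\B(t)=W(t)-tW(1)$ on $[0,1]$. Let $F$ be a bounded, continuous, increasing function on $C[0,1]$. We first prove that
\begin{equation}\label{eq:incr}
\E F(\hat S)\to\E F(\B).
\end{equation}

\emph{Upper bound.} Take $\theta=0$. The vector $U=(\beta_\kappa Z_k/Z_{\kappa+1})_{k\le\kappa}$ is uniform on the simplex $\{0\le s_1\le\dots\le s_\kappa\le\beta_\kappa\}$, and $\hat U\to\B$ because $d_\kappa\to0$. The law of $(S_1,\dots,S_\kappa)$ is the law of $U$ reweighted by
\[
\mathbf 1\{s_k\le\beta_k\text{ for }k\le\kappa\}\cdot\Vol\{(s_{\kappa+1},\dots,s_n):s_\kappa\le s_{\kappa+1}\le\dots\le s_n,\ s_k\le\beta_k\text{ for }k>\kappa\}.
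\]
This function of $(s_1,\dots,s_\kappa)$ is decreasing. By the FKG inequality, $\E F(\hat S)\le\E F(\hat U)\to\E F(\B)$.

\emph{Lower bound.} Fix $\theta>0$, and let $A$ be the event that $\hat Z(k/\kappa)\le d_k$ for all $1\le k\le n$. Given $A$, the law of $(Z_1,\dots,Z_n)$ is the law of $S$ reweighted by the decreasing function $\exp(-s_n/(1+\theta/\sqrt\kappa))$. Hence $\E F(\hat S)\ge\E[F(\hat Z)\mid A]$.

Let $X=W(1)+\theta$, which is independent of $\B$. If $X>0$, then $A$ fails for large $N$, since $d_\kappa\to0$. If $X<0$, then for some $\delta>0$ and all large $N$ we have $\hat Z\le-\delta$ on $[1-\delta,1+\delta]$, while $\hat Z$ stays bounded on $[0,n/\kappa]$. In this case \eqref{eq:touch} shows that $A$ holds for large $N$. Therefore
\[
\liminf_{N\to\infty}\E F(\hat S)\ge\E\big[F\big(t\mapsto\B(t)+tX\big)\mid X<0\big].
\]
Given $X<0$, the density of $X$ is proportional to $e^{\theta x-x^2/2}$ on $(-\infty,0)$. It concentrates at $0$ as $\theta\to\infty$, and \eqref{eq:incr} follows.

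\emph{General test functions.} Let $g_1,g_2,\dots$ be dense in $C[0,1]$. For each $r$, the vector
\[
\big(\max\nolimits_{[0,1]}(\hat S-g_i),\ \min\nolimits_{[0,1]}(\hat S-g_i)\big)_{i\le r}
\]
is a continuous increasing function of $\hat S$. By \eqref{eq:incr}, its distribution function converges, at continuity points, to that of the corresponding vector for $\B$. So $(\|\hat S-g_i\|_\infty)_{i\le r}$ converges in law to $(\|\B-g_i\|_\infty)_{i\le r}$. Any $1$-Lipschitz $\Psi:C[0,1]\to[0,1]$ is the decreasing limit of $1\wedge\min_{i\le r}(\Psi(g_i)+\|\cdot-g_i\|_\infty)$ as $r\to\infty$. Hence $\limsup\E\Psi(\hat S)\le\E\Psi(\B)$. Applying this also to $1-\Psi$ completes the proof.
\end{proof}

\section{The conditional distribution}\label{sec:cond}

\subsection{Definitions}

Let $I=\lceil aN\rceil$, $J=\lceil bN\rceil$ and $T=\LL(I,J)$, with $N$ large. Only the weights in the box $\{1,\dots,I\}\times\{1,\dots,J\}$ will matter. Define the boundary sequences
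\[
S^+_k=T-\LL(I,J-k)\quad(1\le k<J),\qquad S^-_k=T-\LL(I-k,J)\quad(1\le k<I),
\]
with $S_0^\pm=0$, and the dual weights
\[
\omega^*_{i,j}=\min\{\LL(i+1,j),\LL(i,j+1)\}-\LL(i,j)\qquad(i<I,\ j<J).
\]
Let $\LL^*_\p(\q)$ and $\LL^*=\LL^*_{(1,1)}$ denote last passage times for the weights $\omega^*$.

The definition of $\omega^*$ expresses $\LL(i,j)$ through its right and upper neighbors. Iterate this until the right or top side of the box is reached. For $\p=(i,j)$ with $i<I$ and $j<J$, we get $\LL(\p)=\min\{\LL^+(\p),\LL^-(\p)\}$, where
\begin{equation}\label{eq:back}
\LL^+(\p)=\min_{j\le k<J}\big[\LL(I,k)-\LL^*_\p(I-1,k)\big],\qquad
\LL^-(\p)=\min_{i\le k<I}\big[\LL(k,J)-\LL^*_\p(k,J-1)\big].
\end{equation}
Thus, for every $\p\ne(I,J)$ in the box, $T-\LL(\p)$ is a maximum of finitely many nonzero linear forms in $(S^+,S^-,\omega^*)$. For $\p=(1,1)$, this maximum is
\begin{equation}\label{eq:Phi}
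\Phi(S^+,S^-,\omega^*)=\max_{1\le k<J}\big[S^+_k+\LL^*(I-1,J-k)\big]\vee\max_{1\le k<I}\big[S^-_k+\LL^*(I-k,J-1)\big].
\end{equation}
Finally, let $\nu$ be the measure $e^{-\sum w_{i,j}}\,\dd s^+\dd s^-\dd w$ on the cone
\[
\mathcal C=\{(s^+,s^-,w):\ 0\le s^+_1\le\dots\le s^+_{J-1},\ \ 0\le s^-_1\le\dots\le s^-_{I-1},\ \ w\in[0,\infty)^{(I-1)(J-1)}\}.
\]

\subsection{Formula for the conditional distribution}

\begin{prop}\label{prop:law}
The law of $(T,S^+,S^-,\omega^*)$ is $\mathbf 1\{\Phi\le\tau\}\,e^{-\tau}\,\dd\tau\,\dd\nu$.
\end{prop}

\begin{proof}
Consider the maps $\omega\mapsto\LL\mapsto(T,S^+,S^-,\omega^*)$ on all of $\R^{IJ}$. Each can be carried out one site at a time, in increasing order of $i+j$. A single step replaces one coordinate by plus or minus itself, plus a continuous function of the other coordinates. So both maps are bijections that preserve Lebesgue measure.

We have $\omega\ge0$ if and only if $\LL$ is increasing in both coordinates and $\LL(1,1)\ge0$. The first condition says that $(S^+,S^-,\omega^*)\in\mathcal C$, and the second that $\Phi\le T$.

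It remains to rewrite the density $e^{-\sum\omega}$. For $i<I$ and $j<J$, the LPP recursion reads $\omega_{i+1,j+1}=\LL(i+1,j+1)-\max\{\LL(i+1,j),\LL(i,j+1)\}$. Hence
\[
\omega_{i+1,j+1}-\omega^*_{i,j}=\LL(i+1,j+1)-\LL(i+1,j)-\LL(i,j+1)+\LL(i,j).
\]
The sum over $i$ and $j$ telescopes to $T-\LL(I,1)-\LL(1,J)+\LL(1,1)$. The remaining weights, those in the first row and column, add up to $\LL(I,1)+\LL(1,J)-\LL(1,1)$. Therefore $\sum\omega=T+\sum\omega^*$.
\end{proof}

It follows that $T$ has density $f(\tau)=e^{-\tau}\nu(\Phi\le\tau)$, which is finite and positive for $\tau>0$. Given $T=\tau$, the law of $(S^+,S^-,\omega^*)$ is the normalized restriction of $\nu$ to $\{\Phi\le\tau\}$.

In \cite{BCT}, conditioning on $T=\tau$ is defined as the limit of conditioning on $|T-\tau|<\epsilon$. The two definitions give the same joint distributions. Indeed, for $\p\ne(I,J)$ the level sets of the function $T-\LL(\p)$ on $\mathcal C$ are $\nu$-null. By dominated convergence, $f(\tau)$ and the conditional joint tail probabilities of these $\LL(\p)$ are continuous in $\tau$.

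Taking $\tau=\ell N$ and using \eqref{eq:Phi}, we obtain the following.

\begin{cor}\label{cor:law}
Define the barriers
\[
\beta^+_k=\ell N-\LL^*(I-1,J-k),\qquad\beta^-_k=\ell N-\LL^*(I-k,J-1).
\]
Under $\PP_N$, the law of $\omega^*$ is that of independent mean-one exponentials reweighted by $\Vol\Pi(\beta^+)\Vol\Pi(\beta^-)$. Given $\omega^*$, the sequences $S^+$ and $S^-$ are independent and uniform on $\Pi(\beta^+)$ and $\Pi(\beta^-)$.
\end{cor}

\subsection{One-sided bounds on passage times}

\begin{lem}\label{lem:compare}
The following hold for all large $N$.
\begin{enumerate}[(a)]
\item The $\PP_N$-probability of an increasing event of $\omega^*$ is at most its probability for independent mean-one exponential weights.
\item If $E$ is a decreasing event of the weights $\omega_\p$ in the box with $\p\ne(1,1)$, then $\PP_N(E)\le\ell N\,\PP(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
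The reweighting factor in Corollary \ref{cor:law} is bounded and decreasing in $\omega^*$. So (a) follows from the FKG inequality.

For (b), put $\tau=\ell N$ and $Q(t)=\PP(T\ge t)$. The weights other than $\omega_{1,1}$ depend only on differences of passage times, so $E$ is determined by $(S^+,S^-,\omega^*)$. By the FKG inequality and Proposition \ref{prop:law},
\[
\PP(E)Q(\tau)\ge\PP(E,\,T\ge\tau)=\int_\tau^\infty e^{-t}\,\nu(E,\,\Phi\le t)\,\dd t\ge e^{-\tau}\nu(E,\,\Phi\le\tau)=f(\tau)\PP_N(E).
\]
It remains to show that $f(\tau)/Q(\tau)\ge1/\tau$. Since $\Phi$ is convex, the joint density in Proposition \ref{prop:law} is log-concave. Its product with $\mathbf 1\{T\ge t\}$ is log-concave in all variables including $t$. By Pr\'ekopa's theorem, $-\log Q$ is convex. It vanishes at $0$, so its derivative satisfies
\[
\frac{f(\tau)}{Q(\tau)}\ge\frac{-\log Q(\tau)}{\tau}.
\]
Finally, $Q(\ell N)\le1/e$ for large $N$, by \eqref{eq:tails} and $\ell>\Lb(a,b)$.
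\end{proof}

Put $\err(u,v)=(uv)^{-3/10}\Lb(u,v)$. For $1\le u\le I$ and $1\le v\le J$, and any fixed $\delta>0$,
\begin{equation}\label{eq:err}
\err(u,v)=O(N^{0.7}),\qquad\text{and}\qquad\err(u,v)=O(N^{0.4})\quad\text{if }u,v\ge\delta N.
\end{equation}
For $\p\le\q$ in the box, let $(u,v)=\q-\p+(1,1)$ be the numbers of columns and rows of the rectangle that they span. Define the events
\begin{align*}
G_N&=\big\{\LL_\p(\q)\ge\Lb(u,v)-\err(u,v)\text{ whenever }uv\ge N^{1/2}\text{ and }\p\ne(1,1)\big\},\\
G^*_N&=\big\{\LL^*_\p(\q)\le\Lb(u,v)+\err(u,v)\text{ whenever }uv\ge N^{1/2}\text{ and }\q\le(I-1,J-1)\big\}.
\end{align*}

\begin{cor}\label{cor:good}
We have $\PP_N(G_N\cap G_N^*)\to1$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:compare} and \eqref{eq:tails} with $\epsilon=(uv)^{-3/10}$, for which $uv\epsilon^3\ge N^{1/20}$. Each of the $O(N^4)$ inequalities fails with probability $O(Ne^{-cN^{1/40}})$.
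\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Setup}

Exchanging the two coordinates, together with $a$ and $b$, exchanges the signs $+$ and $-$. We write out the computations for the sign $+$.

Let $\gamma=(\ell-a-b-\sqrt D)/2>0$. Then $\gamma^2\m=ab$, $\gamma(\m-1)=\sqrt D$, and $h_+(x,y)=(a+\gamma)x+(b+\gamma\m)y$. Hence, for $x,y\ge0$,
\begin{equation}\label{eq:Delta}
\Delta(x,y):=h_+(x,y)-\Lb(ax,by)=\gamma\big(\sqrt x-\sqrt{\m y}\,\big)^2.
\end{equation}
Set
\[
\lambda_+=1+\gamma\m/b,\qquad\kappa_+=\lfloor(1-1/\m)bN\rfloor,
\]
and define $\lambda_-$ and $\kappa_-$ with $a$ in place of $b$. These will be the slope and the length of the tangent segment. They produce the constants of the theorem:
\begin{equation}\label{eq:var}
\lim_{N\to\infty}\frac{\lambda_+^2\kappa_+}{N}=\sqrt D\,\Big(\frac\gamma a+2+\frac{\gamma\m}b\Big)=\frac{\sqrt D}{2ab}\Big[(a+b)\ell-(a-b)^2+(a-b)\sqrt D\Big]=2\sigma^2\cc_+^2.
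\end{equation}
Since $h_+(1,1)=\ell$, we also have, uniformly in $0\le k<J$,
\begin{equation}\label{eq:line}
\begin{split}
Nh_+\big(1,\tfrac{J-k}{bN}\big)&=\ell N-\lambda_+k+O(1),\\
\Lb(I-1,J-k)&=\ell N-\lambda_+k-N\Delta\big(1,\tfrac{J-k}{bN}\big)+O(1).
\end{split}
\end{equation}

\subsection{Fluctuations on the boundary}

Let $\xi^\pm_N\in C[0,1]$ be the piecewise linear functions with
\[
\xi^\pm_N(1-k/\kappa_\pm)=N^{-1/2}(\lambda_\pm k-S^\pm_k),\qquad0\le k\le\kappa_\pm.
\]
Put $\xi^\pm=\sqrt2\,\sigma\cc_\pm\B_\pm$.

\begin{prop}\label{prop:boundary}
Under $\PP_N$, the pair $(\xi^+_N,\xi^-_N)$ converges in law in $C[0,1]^2$ to $(\xi^+,\xi^-)$.
\end{prop}

\begin{proof}
By \eqref{eq:line} and the inequality $\LL(I,J-k)\ge\LL_{(2,1)}(I,J-k)$, uniformly in $1\le k<J$,
\begin{align}
S^+_k-\lambda_+k&\le N\Delta\big(1,\tfrac{J-k}{bN}\big)+\err(I-1,J-k)+O(1)\qquad\text{on }G_N,\label{eq:Sup}\\
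\beta^+_k-\lambda_+k&\ge N\Delta\big(1,\tfrac{J-k}{bN}\big)-\err(I-1,J-k)-O(1)\qquad\text{on }G^*_N.\label{eq:blow}
\end{align}
Note that $(J-\kappa_+)/(bN)=1/\m+O(1/N)$, and that $\Delta(1,z)$ vanishes only at $z=1/\m$. By \eqref{eq:Sup} and \eqref{eq:err}, the event
\[
A_N=\{S^\pm_{\kappa_\pm}\le\lambda_\pm\kappa_\pm+N^{0.45}\text{ for both signs}\}
\]
contains $G_N$ for large $N$. By Corollary \ref{cor:good}, it suffices to prove the convergence given $A_N\cap G_N^*$.

Condition on $A_N$ and on a value of $\omega^*$ in $G^*_N$. By Corollary \ref{cor:law}, the sequences $S^\pm$ are then independent and uniform on $\Pi(\tilde\beta^\pm)$. Here $\tilde\beta^\pm$ is obtained from $\beta^\pm$ by replacing the entry at $\kappa_\pm$ with its minimum with $\lambda_\pm\kappa_\pm+N^{0.45}$. By \eqref{eq:blow} and \eqref{eq:err}, for every small $\delta>0$ there are $C,c>0$ such that, for large $N$,
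\[
\tilde\beta^+_k-\lambda_+k\ge\begin{cases}-CN^{0.4}&\text{if }|k-\kappa_+|<\delta\kappa_+,\\ cN&\text{otherwise.}\end{cases}
\]
At $k=\kappa_+$, the left side is at most $N^{0.45}$. So the barriers $\tilde\beta^\pm/\lambda_\pm$ satisfy \eqref{eq:touch}, and Lemma \ref{lem:barrier} applies to $S^\pm/\lambda_\pm$. Using \eqref{eq:var} and the fact that $-\B(1-\cdot)$ is a Brownian bridge, we find that the conditional law of $(\xi_N^+,\xi_N^-)$ converges to the law of $(\xi^+,\xi^-)$. This holds for every sequence of values of $\omega^*$ in $G_N^*$. The convergence is therefore uniform in $\omega^*$, and we may average over it.
\end{proof}

\subsection{Fluctuations in the interior}

Apply Skorokhod's theorem to the triple $(\xi^+_N,\xi^-_N,\mathbf 1_{G_N\cap G^*_N})$, and then sample the weights from their conditional law given the triple. In the resulting coupling, almost surely, $\xi^\pm_N\to\xi^\pm$ uniformly and $G_N\cap G^*_N$ holds for all large $N$. Fix such an outcome. The rest of the proof is deterministic.

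By compactness and the continuity of $\xi^\pm$, it suffices to prove \eqref{eq:main} along an arbitrary sequence $(x_N,y_N)\to(x,y)\in\Lambda$, with the bridges evaluated at $t_\pm(x,y)$. Rounding changes $Nh_\pm$ by $O(1)$, so we may assume that $\p=(i,j)=(x_NaN,y_NbN)$ is a lattice point. Write
\[
H^\pm_N=Nh_\pm(x_N,y_N)+N^{1/2}\xi^\pm(t_\pm(x,y)).
\]
We will show that
\begin{align}
\LL(\p)&\le H_N^++o(N^{1/2})\qquad\text{if }y\le x,\label{eq:upper}\\
\LL^+(\p)&\ge H_N^+-o(N^{1/2})\qquad\text{in all cases.}\label{eq:lower}
\end{align}

Both bounds compare $\p$ with a site $(I,k)$ on the right side of the box. Let $k=k_N$ satisfy $j\le k<J$, and suppose that $z_N=k/(bN)$ converges to some $z\in[y,1]$. By \eqref{eq:line}, the convergence of $\xi_N^+$, and \eqref{eq:Sup},
\begin{equation}\label{eq:side}
\LL(I,k)-Nh_+(1,z_N)\ \begin{cases}=N^{1/2}\xi^+(t_+(1,z))+o(N^{1/2})&\text{if }z>1/\m,\\ \ge-N\Delta(1,z)-o(N)&\text{if }z\le1/\m.\end{cases}
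\end{equation}
The passage times $\LL_{(i+1,j)}(I,k)$ and $\LL^*_\p(I-1,k)$ both cross rectangles with $u=I-i$ columns and $v=k-j+1$ rows. Since $x<1$, we have $uv\ge N^{1/2}$ for large $N$. By \eqref{eq:Delta} and the linearity of $h_+$,
\begin{equation}\label{eq:rect}
\Lb(u,v)=Nh_+(1,z_N)-Nh_+(x_N,y_N)-N\Delta_N+O(1),\qquad\Delta_N:=\Delta\big(\tfrac u{aN},\tfrac v{bN}\big)\ge0.
\end{equation}
The limit of $\Delta_N$ is $\Delta(1-x,z-y)$. It vanishes only when $z$ equals
\[
z_*=y+(1-x)/\m.
\]
Note that $z_*>1/\m$ and $t_+(1,z_*)=t_+(x,y)$. By \eqref{eq:err}, $\err(u,v)$ is always $o(N)$, and it is $o(N^{1/2})$ if $z=z_*$.

\begin{proof}[Proof of \eqref{eq:upper}]
Since $y\le x$, we have $z_*<1$. We may thus take $k=j+\lfloor(1-x_N)bN/\m\rfloor$, for which $z=z_*$ and $\Delta_N=O(N^{-2})$. Concatenating paths and using $G_N$ gives
\[
\LL(\p)\le\LL(I,k)-\LL_{(i+1,j)}(I,k)\le\LL(I,k)-\Lb(u,v)+\err(u,v).
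\]
By \eqref{eq:side} and \eqref{eq:rect}, the right side is $H_N^++o(N^{1/2})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $k$ attain the minimum that defines $\LL^+(\p)$ in \eqref{eq:back}. It suffices to consider subsequences along which $z_N$ converges. By $G_N^*$ and \eqref{eq:rect},
\begin{equation}\label{eq:three}
\LL^+(\p)-Nh_+(x_N,y_N)\ge\big[\LL(I,k)-Nh_+(1,z_N)\big]+N\Delta_N-\err(u,v)-O(1).
\end{equation}
If $z=z_*$, then \eqref{eq:lower} follows from \eqref{eq:side} and $\Delta_N\ge0$.

If $z\ne z_*$, we claim that the right side of \eqref{eq:three} is eventually at least $cN$ for some $c>0$, which also implies \eqref{eq:lower}. For $z>1/\m$, this holds because the bracket is $O(N^{1/2})$ and $\Delta_N$ has a positive limit. For $z\le1/\m$, by \eqref{eq:side} we need $\Delta(1-x,z-y)>\Delta(1,z)$. Put $r=\m z$, so that $0<x<\m y\le r\le1$. Then
\[
\sqrt{1-x}-\sqrt{r-\m y}>\sqrt{1-x}-\sqrt{r-x}=\frac{1-r}{\sqrt{1-x}+\sqrt{r-x}}\ge1-\sqrt r\ge0.
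\]
Squaring and multiplying by $\gamma$ gives the required inequality.
\end{proof}

Since $\LL(\p)=\min_\pm\LL^\pm(\p)$, the bound \eqref{eq:lower} and its mirror image give $\LL(\p)\ge\min_\pm H^\pm_N-o(N^{1/2})$. If $x=y$, then \eqref{eq:upper} and its mirror image give the matching upper bound. If $y<x$, then $H_N^+<H_N^-$ for large $N$, so \eqref{eq:upper} alone gives it. The case $y>x$ is symmetric. This proves Theorem \ref{thm:main}.\qed

\end{document}
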